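\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{\textbf{On the codimension of conformal geodesics\\ in the M\"obius space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Magliaro, Mari and Rigoli proved that the critical curves of the
conformal arclength in the conformal sphere $\Q_n$ lie in totally
umbilical $4$-spheres. We give a short, self-contained proof of this
theorem. The Lagrangian depends only on the scalar products of a
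light-like lift of the curve and its first three derivatives. A single
integration by parts then shows that the lift satisfies a linear
differential equation of order six with scalar coefficients, so that it
spans at most six dimensions. No curvature is introduced, and the
coefficients of the equation are not computed. We also show that the
usual assumption on the absence of vertices can be dropped.
\end{abstract}

\section{Introduction}

A curve without vertices in the conformal sphere $\Q_n$ carries a
M\"obius invariant line element $\di s$, the conformal arclength; see
\cite{sul} and, for its history, \cite{LO}. The critical points of
$\int\di s$ are called conformal geodesics. (They should not be confused
with conformal circles, which often go by the same name.) E.~Musso
\cite{musso} determined them in $\Q_3$ by means of Griffiths' formalism.
In arbitrary dimension they were studied by M.~Magliaro, L.~Mari and
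M.~Rigoli \cite{MMR}, whose main result is the following codimension
reduction.

\begin{theorem*}
Let $I\subset\R$ be an interval and let $f:I\to\Q_n$ be a conformal
geodesic. Then $f(I)$ is contained in a totally umbilical sphere of
dimension at most $4$. In particular, for $n\ge4$, it is contained in a
totally umbilical $\Q_4\subset\Q_n$.
\end{theorem*}

The bound is attained (\cite{MMR}, Section 6). The theorem is the
conformal counterpart of the fact that elastic curves in a space form
lie in totally geodesic submanifolds of dimension at most three
\cite{LS}, and it is the reason why the study of closed conformal
geodesics in \cite{MN} can be confined to low dimension.

The proof in \cite{MMR} is based on the moving frame. One carries the
frame reduction to the third order, builds frames of that order along
variations with prescribed initial data, and uses the structure
equations and repeated integrations by parts to reach the
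Euler-Lagrange system
\begin{equation}\label{old}
\frac{\di\mu_1}{\di s}+\frac32\frac{\di|X|^2}{\di s}=0,\qquad
\frac{\nabla^2X}{\di s^2}=\big(|X|^2+2\mu_1\big)X
\end{equation}
for the first conformal curvature $\mu_1$ and a normal field $X$.
Together with the Frenet equations, \eqref{old} shows that the span of
six suitable vector fields is constant. O.~Eshkobilov and E.~Musso
\cite{EM} follow the same route for time-like curves in the Einstein
universe. We are not aware of a different proof in the literature.

Here we show that neither \eqref{old} nor the constructions leading to
it are needed. If $\gamma$ is a lift of $f$ to the light cone, then
$\di s/\di t$ is a function of the products
$\pair{\gamma^{(i)},\gamma^{(j)}}$, $0\le i,j\le3$. For any Lagrangian of
this form, the Euler-Lagrange equation is a linear relation among the
vectors $\gamma,\gamma',\dots,\gamma^{(6)}$. All that has to be checked
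is that the coefficient of $\gamma^{(6)}$ does not vanish, and this
amounts to reading off one cofactor of a $4\times4$ matrix.

Two of the ingredients are known. The expression of $\di s$ by a Gram
determinant is given, for a normalized lift, by J.~\v{S}ilhan and
V.~\v{Z}\'adn\'{\i}k (\cite{SZ}, Section 2), and an equivalent formula
for arbitrary lifts is used in \cite{EM}. The passage from a linear
differential equation to a fixed subspace is classical, and it is also
the last step in \cite{MMR}. Our contribution is to obtain the linear
equation directly, by varying the Gram matrix.

In Section \ref{sec:review} we recall the definitions and prove the
formula for $\di s$. The theorem is proved in Section \ref{sec:proof},
using only the fundamental lemma of the calculus of variations and
uniqueness for linear ordinary differential equations. As in \cite{MMR},
conformal geodesics have no vertices by definition. Section
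\ref{sec:vertices}, which is not needed for the theorem, shows that the
conclusion persists when vertices are allowed.

\section{The conformal sphere $\Q_n$ and the conformal arclength: a brief
review}\label{sec:review}

Let $n\ge2$, and give $\R^{n+2}=\R\times\R^{n+1}$ the Lorentzian product
$\pair{(a,y),(b,z)}=-ab+y\cdot z$. The positive light cone is the graph
$$
L^+=\big\{(|y|,y)\ :\ y\in\R^{n+1}\setminus\{0\}\big\},
$$
and the \textbf{conformal sphere} $\Q_n$ is its projectivization,
identified with $\mathbb{S}^n$ through $[(|y|,y)]\mapsto y/|y|$. A linear
subspace $V\subset\R^{n+2}$ is \textbf{Lorentzian} if it contains a
time-like vector. In this case, if $\dim V=k+2\ge3$, the set
$\{x:(1,x)\in V\}$ is an affine $(k+1)$-plane meeting the open unit ball.
Hence $V\cap L^+$ projects to a round, that is, totally umbilical,
$k$-sphere $\Q_k\subset\Q_n$.

Let $f:I\to\Q_n$ be a smooth immersion of an open interval; a prime
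denotes the derivative in $t\in I$. A \textbf{lift} of $f$ is a smooth map
$\gamma:I\to L^+$ with $[\gamma]=f$. We recall the definition of $\di s$
used in \cite{MMR}. Consider a moving basis $e_0,\dots,e_{n+1}$ in which
$e_0$ is a lift of $f$, $e_{n+1}$ is light-like,
$\pair{e_0,e_{n+1}}=-1$, and $e_1,\dots,e_n$ are orthonormal and
orthogonal to $e_0,e_{n+1}$. Write $\di e_a=\sum_b\phi^b_ae_b$. The basis
is a \textbf{Darboux frame} if $\phi^\alpha_0=\phi^\alpha_1=0$ for
$2\le\alpha\le n$. (To get one, scale a lift so that
$\pair{\gamma',\gamma'}=1$, set $e_0=\gamma$, $e_1=\gamma'$,
$e_{n+1}=\gamma''+\frac12\pair{\gamma'',\gamma''}\gamma$, and complete the
basis.) Since $f$ is an immersion, $\phi^1_0=w\,\di t$ with $w\ne0$.
Setting $\phi^0_\alpha=p^\alpha\phi^1_0$ and
$p=\sum_{\alpha=2}^np^\alpha e_\alpha$, the \textbf{conformal arclength}
is given by
$$
\di s=|p|^{1/2}|w|\,\di t,\qquad |p|^2=\sum_\alpha(p^\alpha)^2 .
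$$
The zeros of $p$ are the \textbf{vertices} of $f$, and $f$ is
\textbf{$1$-generic} if it has none.

\begin{definition}\label{def:geodesic}
A $1$-generic immersion $f:I\to\Q_n$ is a
\emph{\textbf{conformal geodesic}} if, for every compact interval
$\mathcal D\subset I$, the functional
$G_{\mathcal D}=\int_{\mathcal D}\di s$ is stationary at $f$ under all
smooth variations $f_\eps$ that agree with $f$ outside $\mathcal D$.
\end{definition}

Frames enter only in the following lemma (compare \cite{SZ}), which
removes them from the definition.

\begin{lemma}\label{lem:gram}
Let $\gamma$ be any lift of an immersion $f$, and let $g$ be the
$4\times4$ matrix with entries $g_{ij}=\pair{\gamma^{(i)},\gamma^{(j)}}$,
$0\le i,j\le3$. Then $g_{11}>0$, the space
$\spn(\gamma,\gamma',\gamma'')$ is Lorentzian, and
\begin{equation}\label{gram}
\det(g_{ij})_{0\le i,j\le2}=-g_{11}^3,\qquad
\di s=F(g)\,\di t,\quad\text{where}\quad
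F(g)=\frac{(-\det g)^{1/4}}{g_{11}} .
\end{equation}
In particular, $f$ is $1$-generic if and only if $\det g<0$ on $I$.
\end{lemma}

\begin{proof}
Differentiating the scalar products of the vectors of a Darboux frame
gives $\phi^{n+1}_0=0$, $\phi^{n+1}_1=\phi^1_0$ and
$\phi^\alpha_{n+1}=\phi^0_\alpha$. Thus, for $\gamma=\rho e_0$,
$$
\begin{array}{ll}
\gamma'\equiv\rho w\,e_1 & \bmod\ e_0,\\[2pt]
\gamma''\equiv\rho w^2e_{n+1} & \bmod\ e_0,e_1,\\[2pt]
\gamma'''\equiv\rho w^3p & \bmod\ e_0,e_1,e_{n+1}.
\end{array}
$$
The vectors $e_0,e_1,e_{n+1}$ span a Lorentzian space, have Gram
determinant $-1$, and are orthogonal to $p$. Therefore
$g_{11}=\rho^2w^2$, the $3\times3$ determinant is $-\rho^6w^6$, and
$\det g=-\rho^8w^{12}|p|^2$.
\end{proof}

\section{The Euler-Lagrange equation and the codimension
reduction}\label{sec:proof}

\begin{theorem}\label{thm:ode}
Let $\gamma$ be a lift of a conformal geodesic $f:I\to\Q_n$. Then there
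are functions $a_0,\dots,a_5\in C^\infty(I)$ such that
\begin{equation}\label{ode}
\gamma^{(6)}=a_5\gamma^{(5)}+\dots+a_1\gamma'+a_0\gamma .
\end{equation}
\end{theorem}

\begin{proof}
Regard $F$ as a smooth function on the open set of $4\times4$ matrices
with $\det g<0$ and $g_{11}>0$, and let $F_{ij}\in C^\infty(I)$ be
$\partial F/\partial g_{ij}$ evaluated along $\gamma$. Since $F$ is
invariant under transposition, $F_{ij}=F_{ji}$. By \eqref{gram} the
cofactor of $g_{33}$ is $-g_{11}^3$, whence
\begin{equation}\label{F33}
F_{33}=\tfrac14\,g_{11}^2\,(-\det g)^{-3/4}>0 .
\end{equation}

Let $\xi:I\to\R^{n+2}$ be smooth, supported in a compact interval
$\mathcal D$, and tangent to the cone, that is, $\pair{\xi,\gamma}=0$. If
$y$ and $\eta$ are the $\R^{n+1}$-components of $\gamma$ and $\xi$, then
$\gamma_\eps=(|y+\eps\eta|,\,y+\eps\eta)$ is a variation of $\gamma$ in
$L^+$ with initial velocity $\xi$. For small $\eps$ the inequalities
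$g_{11}>0$ and $\det g<0$ persist, so $f_\eps=[\gamma_\eps]$ is a
$1$-generic immersion, equal to $f$ outside $\mathcal D$. By Lemma
\ref{lem:gram}, the chain rule and integration by parts,
$$
0=\frac{\di}{\di\eps}\Big|_{\eps=0}G_{\mathcal D}(f_\eps)
=2\int_{\mathcal D}\sum_{i,j=0}^3F_{ij}\pair{\gamma^{(i)},\xi^{(j)}}\,\di t
=2\int_{\mathcal D}\pair{E,\xi}\,\di t,
$$
where
\begin{equation}\label{E}
E=\sum_{i,j=0}^3(-1)^j\big(F_{ij}\gamma^{(i)}\big)^{(j)} .
\end{equation}
As $\xi$ is an arbitrary compactly supported section of $\gamma^\perp$,
the vector $E$ is everywhere orthogonal to $\gamma^\perp$. In other
words, $E=\lambda\gamma$ for a function $\lambda$, which is smooth
because $\gamma\neq0$.

By the Leibniz rule, \eqref{E} is a linear combination of
$\gamma,\gamma',\dots,\gamma^{(6)}$ with smooth scalar coefficients. The
sixth derivative comes only from $i=j=3$, and its coefficient is
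$-F_{33}$. By \eqref{F33} we can solve $E=\lambda\gamma$ for
$\gamma^{(6)}$, and this gives \eqref{ode}.
\end{proof}

The coefficients $a_k$ depend on the curve, but once the curve is given
they are just functions of $t$. The theorem of the Introduction now
follows, in a more precise form.

\begin{theorem}\label{thm:main}
Let $\gamma$ be a lift of a conformal geodesic $f:I\to\Q_n$. Then
$$
V(t)=\spn\big(\gamma(t),\gamma'(t),\dots,\gamma^{(5)}(t)\big)
$$
is a Lorentzian subspace $V$ that does not depend on $t$, and $f(I)$ lies
in the totally umbilical sphere determined by $V$, whose dimension is
$2$, $3$ or $4$. If $n\ge4$, this sphere is contained in a totally
umbilical $\Q_4\subset\Q_n$.
\end{theorem}

\begin{proof}
Fix $t_0\in I$ and let $\ell$ be a linear form vanishing on $V(t_0)$. The
function $u=\ell(\gamma)$ solves the linear equation
$u^{(6)}=\sum_{k=0}^5a_ku^{(k)}$ with
$u(t_0)=\dots=u^{(5)}(t_0)=0$, so $u\equiv0$. Hence
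$\gamma(I)\subset V(t_0)$, and consequently $V(t)\subset V(t_0)$ for all
$t$. Since $t_0$ is arbitrary, $V(t)$ is constant. By Lemma
\ref{lem:gram} it is Lorentzian, and $4\le\dim V\le6$ because
$\det g\neq0$. If $n\ge4$, any $6$-dimensional subspace containing $V$ is
Lorentzian as well and determines the required $\Q_4$.
\end{proof}

\begin{remark}
\emph{In the Frenet notation of \cite{MMR}, the first five derivatives of
$e_0$ with respect to $s$ are $e_1$, $e_{n+1}$, $e_2$, $X$ and
$\nabla X/\di s$, each modulo $e_0$ and the preceding ones. So $V$ is the
space considered there, and Theorem \ref{thm:main} contains both Theorem
5.4 and Theorem 5.5 of that paper. The proof also accounts for the number
$4$: a Lagrangian of order $3$ gives an equation of order $6$, and a
Lorentzian $6$-space determines a $4$-sphere.}
\end{remark}

\section{Stationary curves with vertices}\label{sec:vertices}

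The function $F$ is not differentiable where $\det g=0$, which is why
vertices are excluded in Definition \ref{def:geodesic}. One could allow
them and ask for stationarity only under variations supported away from
the vertices. Such a curve might conceivably pass from one $4$-sphere to
another at a vertex. We rule this out by means of Noether's conservation
law; the conserved momentum is the one that is used in \cite{musso} and
\cite{MMR} to integrate the equations of motion.

\begin{proposition}
Let $f:I\to\Q_n$ be a smooth immersion that is a conformal geodesic on
every open subinterval free of vertices. Then either $f$ has no vertices
or $f(I)$ lies in a circle. In both cases $f(I)$ is contained in a
totally umbilical sphere of dimension at most $4$.
\end{proposition}

\begin{proof}
Scale the lift so that $g_{11}=1$; then $\pair{\gamma,\gamma''}=-1$. The
$3$-space $W=\spn(\gamma,\gamma',\gamma'')$ is Lorentzian, so the product
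is positive definite on $W^\perp$. Let $Z$ be the component of $\gamma'''$
in $W^\perp$. It is smooth on $I$, and $\det g=-|Z|^2$ by \eqref{gram}. If
$Z\equiv0$, then $\gamma$ satisfies a linear equation of order three.
Arguing as in Theorem \ref{thm:main}, $W$ is constant and $f(I)$ lies in
a circle.

Otherwise, let $J$ be a connected component of $\{Z\ne0\}$; we show that
$J=I$. On $J$ set $P_j=\sum_iF_{ij}\gamma^{(i)}$. For every smooth
$\xi:J\to\R^{n+2}$ we have
\begin{gather*}
\sum_{j=0}^3\pair{P_j,\xi^{(j)}}=\pair{E,\xi}+N(\xi)',\\
N(\xi)=\pair{P_1-P_2'+P_3'',\xi}+\pair{P_2-P_3',\xi'}+\pair{P_3,\xi''}.
\end{gather*}
Take $\xi=A\gamma$, where $A$ is the constant skew-adjoint operator
$Ax=\pair{v,x}u-\pair{u,x}v$ determined by two vectors $u,v\in\R^{n+2}$.
The left-hand side of the first identity vanishes because
$F_{ij}=F_{ji}$, and $\pair{E,A\gamma}=0$ because $E=\lambda\gamma$.
Hence $B(u,v)=N(A\gamma)$ is constant on $J$ and defines a fixed bilinear
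form on $\R^{n+2}$.

Given $t\in J$, choose $u=\gamma(t)$ and $v=Z(t)$. At this point
$A\gamma=A\gamma'=0$ and $A\gamma''=Z$, so \eqref{F33} yields
$$
B(\gamma,Z)=\pair{P_3,Z}=F_{33}|Z|^2=\tfrac14|Z|^{1/2}\qquad\text{on }J.
$$
Suppose that $J$ has an endpoint $t_*\in I$, so that $Z(t_*)=0$. The
linear forms $B(\gamma(t),\cdot)$ on the Euclidean spaces $W(t)^\perp$
depend continuously on $t\in I$, so near $t_*$ their norms are bounded by
a constant $C$. Then $\frac14|Z|^{1/2}\le C|Z|$ at the points of $J$ near
$t_*$, which is impossible since $|Z|$ is positive there and tends to
zero. Thus $J=I$, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
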